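\documentclass[prd,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\W}{{\cal W}}
\newcommand{\D}{{\cal D}}
\newcommand{\Op}{{\cal O}}
\newcommand{\Lag}{{\cal L}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks
\begin{document}
\title{Nonrotating black hole in a stationary tidal environment: All cubic Love numbers, electric-magnetic duality, and a selection rule to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonrotating black hole acquires no multipole moments at first or second order in a stationary tidal field. It was recently discovered that certain gravitoelectric tides induce moments at third order. We obtain the complete third-order response, for arbitrary gravitoelectric and gravitomagnetic multipoles and with no assumption of symmetry. The induced moments are the gradient of a quartic function of the tidal moments, which we give in closed form in terms of Legendre polynomials. We also prove that a self-dual tide induces no moments at any order of perturbation theory. The proof reduces the field equations to the continuous Toda equation, and uses exact solutions of the finite Toda chains to exclude all resonances. It follows that the cubic Love numbers are invariant under electric-magnetic duality rotations, although the Schwarzschild background is not. The leading static Love numbers couple two gravitoelectric and two gravitomagnetic quadrupoles. We compute them explicitly. They scale as the ninth power of the mass, two powers below the leading gravitoelectric numbers, and they do not vanish in the tidal field of an orbiting companion.
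\end{abstract}
\maketitle

\section{Introduction and summary}

\subsection{Love numbers of a black hole}

The tidal response of a compact body is imprinted on the gravitational waves from an inspiral \cite{FH}, and black holes set the reference against which other bodies are compared. Their static, linear Love numbers vanish \cite{linear}. Poisson \cite{Poisson} carried the theory to second order in the tidal field, introduced quadratic Love numbers $p_\ell$, and showed that they too vanish for a black hole. He considered the couplings of the tidal quadrupole $\E_{ab}$ with itself and with the octupole $\E_{abc}$, and he left out the gravitomagnetic moments $\B_L$. Iteanu et al.\ \cite{Iteanu} lifted both restrictions and again found zero. The response to static, axisymmetric tides vanishes to all orders \cite{axi}. Parra-Martinez and Podo \cite{PP1} argued that this extends to all stationary tides, provided that the response is analytic in the mass $M$.

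The pattern ends at third order. Bucciotti \cite{Bucciotti} found a nonzero response to a nonaxisymmetric gravitoelectric octupole. Zhang \cite{Zhang} and Parra-Martinez and Podo \cite{PP2} obtained the couplings of two gravitoelectric quadrupoles with two octupoles, which scale as $M^{11}$. Zhang extended them to charged black holes, and Parra-Martinez and Podo treated further multipoles.\footnote{My knowledge of Ref.~\cite{PP2} comes from the comparison made in Ref.~\cite{Zhang}, where all the quoted couplings are gravitoelectric. I claim no priority for any purely gravitoelectric value.} The mechanism is a resonance, in which the cubic source drives a regular linear mode and produces a logarithm; see also Ref.~\cite{BP}.

I have two aims in this paper. The first is to determine all the cubic Love numbers, of both parities, in a single formula. The second is to identify a class of tides without axial symmetry for which the response does vanish to all orders.

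\subsection{Definition of the induced moments}
\label{subsec:def}

A stationary vacuum metric is described by two potentials and a three-dimensional metric. I write the gravitoelectric potential as $\frac12\ln(1-2M/r)+h$ and the gravitomagnetic potential as $\psi$; the definitions are in Sec.~\ref{sec:setup}. With $\bar r:=r-M$, and $\Omega^a$ the unit radial vector, the multipole $\ell\geq2$ of the perturbation has the large-distance expansion
\begin{equation}
h+i\psi=\frac{\bar r^{\ell}}{\ell(\ell-1)}(\E_L+i\B_L)\Omega^L+\cdots
-\frac{(2\ell-1)!!}{\ell!}\frac{(Q_L+iS_L)\Omega^L}{\bar r^{\ell+1}}+\cdots .
\label{moments}
\end{equation}
All tensors are symmetric and tracefree. The tidal moments $\E_L$ and the induced mass quadrupole $Q_{ab}$ are normalized as in Ref.~\cite{Poisson}. The moments $\B_L$ and $S_L$ are normalized to make the expression symmetric; $\B_{ab}$ is the usual magnetic part of the Weyl tensor, up to a sign that plays no role.

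At third order the coefficient of $\bar r^{-\ell-1}$ does not mix with relativistic corrections to the applied field. The field equations are invariant when both potentials change sign, which reverses the sign of $M$ and of the tidal moments \cite{PP1}. Cubic terms obtained by iterating on the mass monopole and the applied field are therefore even in $M$, whereas the induced moments are odd. This is the separation used in Refs.~\cite{Bucciotti,Zhang,PP2} to match the black hole to a skeletonized body. We shall see that the odd part is exactly the decaying solution of the linearized equations, the one that carries the Love number $k_\ell$ in Ref.~\cite{Poisson}.

\subsection{All cubic Love numbers}

The first result applies to any stationary tide made up of a finite number of multipoles. At third order the induced moments derive from a quartic function $L_{\rm tide}(\E,\B)$, according to
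\begin{equation}
\delta L_{\rm tide}=-\sum_{\ell\geq2}\frac{Q^L\,\delta\E_L+S^L\,\delta\B_L}{\ell(\ell-1)} .
\label{gradient}
\end{equation}
This function is the tidal Lagrangian of the black hole, and its coefficients are the cubic Love numbers. It is given in closed form by Eq.~(\ref{main}). Any particular Love number follows by integrating known polynomials and carrying out finite sums; no differential equation remains to be solved.

\subsection{Self-dual tides and duality}

Let $\W_L:=\E_L+i\B_L$ and $\bar\W_L:=\E_L-i\B_L$. Each order of the perturbation is a polynomial in these variables. The terms that are free of $\bar\W_L$ are isolated by taking a complex, self-dual tide with $\bar\W_L=0$.

The second result is that for a self-dual tide, with arbitrary multipoles, the regular solution is a polynomial in $r$ at every order. There are no logarithms and no decaying terms. This is a selection rule for real tides: {\it at no order does an induced moment contain a term made up of $\W$'s alone, or of $\bar\W$'s alone.}

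The two results together imply that every term of $L_{\rm tide}$ has two factors of $\W$ and two factors of $\bar\W$. Hence
\begin{equation}
L_{\rm tide}(\E\cos\alpha-\B\sin\alpha,\ \E\sin\alpha+\B\cos\alpha)=L_{\rm tide}(\E,\B)
\label{duality}
\end{equation}
for every angle $\alpha$. In particular, each purely gravitomagnetic cubic Love number equals its gravitoelectric counterpart. This is distinct from the Ehlers symmetry of the stationary equations, which would also rotate the mass into a NUT charge. In Eq.~(\ref{duality}) the mass is held fixed.

\subsection{The leading Love numbers}

A coupling between tidal moments of orders $\ell_1,\ell_2,\ldots$ scales as $M^{1+\ell_1+\ell_2+\cdots}$. Because the linear and quadratic responses vanish, the lowest power available is $M^9$, with four quadrupoles. The third result is that this power occurs:
\begin{equation}
L_{\rm tide}=\frac{64}{42525}M^9\Bigl\{15\bigl[\tr\E^2\,\tr\B^2-(\tr\E\B)^2\bigr]
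-19\bigl[\tr(\E^2\B^2)-\tr(\E\B\E\B)\bigr]\Bigr\},
\label{quad}
\end{equation}
where $\E$ and $\B$ stand for the matrices $\E_{ab}$ and $\B_{ab}$. The induced mass quadrupole is the matrix
\begin{equation}
Q=-\frac{128}{42525}M^9\Bigl\{30\bigl(\E\,\tr\B^2-\B\,\tr\E\B\bigr)-19\,[\B,[\B,\E]]\Bigr\},
\end{equation}
and $S_{ab}$ follows by exchanging $\E$ and $\B$. These terms cannot be seen when $\B_{ab}=0$, nor when the tide is axisymmetric.

A companion of mass $M'$ on a circular orbit, with separation $r_{12}$ and relative speed $v_{12}$, produces a nonzero value. In a frame with the companion on the $z$-axis and the orbital normal along the $x$-axis, the tidal moments are $\E=(M'/r_{12}^3)\,\mbox{diag}(1,1,-2)$ and $|\B_{xz}|=3M'v_{12}/r_{12}^3$ \cite{TP}. Equation (\ref{quad}) gives
\begin{equation}
L_{\rm tide}=\frac{64}{525}\frac{M^9M'^4v_{12}^2}{r_{12}^{12}} .
\end{equation}
This is of the twelfth post-Newtonian order, far too small to be measured. By comparison, the leading gravitoelectric coupling is nominally of the thirteenth order, and it vanishes at that order because the Newtonian tides of one companion are coaxial \cite{Zhang,PP2}.

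\subsection{Organization of this paper}

The field equations and their linear solutions are introduced in Sec.~\ref{sec:setup}. I solve the second-order equations for all multipoles in Sec.~\ref{sec:second}, and derive the cubic Love numbers in Sec.~\ref{sec:third}. The selection rule and the duality are proved in Sec.~\ref{sec:toda}, and Eq.~(\ref{quad}) is obtained in Sec.~\ref{sec:quad}. Appendix~\ref{app:weyl} checks Eq.~(\ref{quad}) by an independent method. Appendix~\ref{app:oct} recovers the quadrupole-octupole couplings of Refs.~\cite{Zhang,PP2} and supplies gravitomagnetic counterparts.

\subsection{No time dependence, no rotation}

The tides are stationary and the black hole is nonrotating throughout; for the linear response at nonzero frequency, see Ref.~\cite{Solon}. All statements concern the coefficients of the perturbation series, and nothing is claimed about its convergence. Beyond third order I do not compute the terms that involve both $\W$ and $\bar\W$.

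\section{Stationary perturbations of a black hole}
\label{sec:setup}

\subsection{Field equations}

A stationary metric can be written as $ds^2=-f(dt+A)^2+f^{-1}\gamma$, with a twist potential $\chi$ defined by $dA=f^{-2}*d\chi$ \cite{Geroch}. We set
\begin{equation}
f=\frac{e^{2\phi}}{\cosh2\psi},\qquad \chi=e^{2\phi}\tanh2\psi,\qquad C:=\cosh^22\psi .
\end{equation}
The vacuum equations follow from the three-dimensional Lagrangian $\sqrt\gamma\,[C(\nabla\phi)^2+(\nabla\psi)^2-\frac12R]$.

We choose units in which $M=1$, and define $y:=r-1$ and $a:=1-y^2$. The horizon is at $y=1$, and $r=0$ is at $y=-1$. We write
\begin{equation}
\phi=\frac12\ln\frac{y-1}{y+1}+h,\qquad
\gamma=e^{2n}dy^2-a\,e^{2\kappa}\,\Omega_{AB}(d\theta^A+\beta^Ady)(d\theta^B+\beta^Bdy),\qquad D_A\beta^A=0 .
\end{equation}
This is the Regge-Wheeler gauge for $\gamma$; similar variables are used in Ref.~\cite{Zhang} for static electrovacuum fields. The Schwarzschild solution corresponds to the vanishing of $u:=(h,\psi,\kappa,n,\beta)$.

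Here $\Omega_{AB}$, $D_A$, and $\Delta$ are the metric, connection, and Laplacian of the unit sphere. We let $\av{\cdots}$ denote an average over the sphere, $\Pi_k$ the projection on harmonics of degree $k$, and $\{p,q\}:=\varepsilon^{AB}D_Ap\,D_Bq$. A prime indicates differentiation with respect to $y$, and
\begin{equation}
\D:=\partial_y-\pounds_\beta,\qquad \beta_{AB}:=D_{(A}\beta_{B)},\qquad v:=2h-a\kappa' .
\end{equation}

A surface of constant $y$ has mean curvature $2e^{-n}(\D\kappa-y/a)$ and shear $-e^{-n}\beta^A_{\ B}$. By the Gauss equation the Lagrangian is, up to a total derivative,
\begin{align}
\Lag&=-\frac{e^{2\kappa-n}}{a}\Bigl[C(1-a\D h)^2-(y-a\D\kappa)^2+a^2(\D\psi)^2+\tfrac12a^2\beta_{AB}\beta^{AB}\Bigr]
\nonumber\\&\quad
+e^n\bigl[C|Dh|^2+|D\psi|^2+\Delta\kappa-1\bigr]+(ye^{2\kappa})' .
\label{lag}
\end{align}
The last term is included to remove boundary terms later on. The equations for $h$ and $\psi$ are
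\begin{subequations}
\label{scalar}
\begin{align}
0&=\D\bigl[e^{2\kappa-n}C(1-a\D h)\bigr]+D^A(e^nCD_Ah),\\
0&=-\D(ae^{2\kappa-n}\D\psi)+D^A(e^nD_A\psi)+\sinh4\psi\,\bigl[e^{2\kappa-n}(1-a\D h)^2/a-e^n|Dh|^2\bigr].
\end{align}
\end{subequations}
To the Euler-Lagrange equations we add the $yA$ and tracefree $AB$ components of the Einstein equations, which are conjugate to the gauge conditions:
\begin{align}
D_A(v-yn)&=2a(C\,\D h\,D_Ah+\D\psi\,D_A\psi)-2(C-1)D_Ah-aD_A(\beta^BD_B\kappa)
\nonumber\\&\quad-a\,\D\kappa\,D_An+ae^{n-2\kappa}D^B(e^{2\kappa-n}\beta_{AB}),
\label{mom}\\
-\D(ae^{2\kappa-n}\beta^A_{\ B})&=\Omega^{AE}\Bigl[D_ED_Be^n-2D_{(E}\kappa\,D_{B)}e^n+2e^n(CD_Eh\,D_Bh+D_E\psi\,D_B\psi)\Bigr]^{\rm TF}.
\label{tf}
\end{align}

\subsection{Perturbation equations}

We expand $u=u_1+u_2+\cdots$ in powers of the tidal field, and let $\Lag_p$ be the part of $\Lag$ of degree $p$ in $u$. After integration by parts,
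\begin{equation}
\Lag_2=-h\Op h-\psi\Op\psi+\frac{v^2}{a}-n^2+n\bigl[2y\kappa'-2h'+(\Delta+2)\kappa\bigr]-\frac a2\beta_{AB}\beta^{AB},
\qquad \Op:=-\partial_y\,a\,\partial_y+\frac4a+\Delta .
\label{L2}
\end{equation}
Let $J_h,J_\psi,J_\kappa,J_n$ be the Euler-Lagrange derivatives of $\Lag_3+\Lag_4+\cdots$. At each order they are known from the lower orders, and
\begin{subequations}
\label{pert}
\begin{align}
&\Op h=\Sigma^h:=n'+2v/a+\tfrac12J_h,\qquad \Op\psi=\Sigma^\psi:=\tfrac12J_\psi,\label{master}\\
&2(v-yn)'+(\Delta+2)n+J_\kappa=0,\label{kappa}\\
&2y\kappa'-2h'+(\Delta+2)\kappa-2n+J_n=0.\label{ham}
\end{align}
\end{subequations}

For a multipole $k\geq2$ the system is solved in the following sequence. The even-parity part of Eq.~(\ref{tf}) gives $n$, and Eq.~(\ref{mom}) gives $v$ and $\beta$; these steps are algebraic in $y$. Equation (\ref{master}) gives $h$ and $\psi$, and $\kappa$ follows from $\kappa'=(2h-v)/a$. The angular components of the Bianchi identity imply Eq.~(\ref{kappa}) and the odd-parity part of Eq.~(\ref{tf}). The radial component implies that the left side of Eq.~(\ref{ham}) is independent of $y$. It is made to vanish by choosing the constant of integration in $\kappa$.

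We shall use the notation
\begin{equation}
\lambda_j:=j(j+1),\qquad \mu_j:=\lambda_j-2,\qquad \Lambda_j:=\lambda_j\mu_j,\qquad H_j:=aP_j''(y),
\end{equation}
where $P_j$ is a Legendre polynomial. The functions $H_j$ with $j\geq2$ form a basis of the polynomials that are divisible by $a$. If $Y_k$ is a harmonic of degree $k$, then
\begin{equation}
\Op(H_jY_k)=(\lambda_j-\lambda_k)H_jY_k,\qquad \int_{-1}^1H_iH_j\,dy=\frac{2\Lambda_j}{2j+1}\delta_{ij}.
\label{eigen}
\end{equation}
A source term with $j=k$ will be called {\it resonant}.

\subsection{Linear tides}

The regular first-order solution has $n=v=\beta=0$ and
\begin{equation}
h_1=\sum_{\ell\geq2}H_\ell\,e_\ell,\qquad \psi_1=\sum_{\ell\geq2}H_\ell\,b_\ell,\qquad \kappa_1=2\sum_{\ell\geq2}P_\ell'\,e_\ell,
\label{linear}
\end{equation}
where $e_\ell$ and $b_\ell$ are harmonics of degree $\ell$. Comparison with Eq.~(\ref{moments}) gives
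\begin{equation}
e_\ell+ib_\ell=-\frac{(\ell-2)!}{\ell(\ell-1)(2\ell-1)!!}\,M^\ell\,\W_L\Omega^L .
\label{eb}
\end{equation}
The decaying solution is obtained by replacing $P_\ell$ with the Legendre function $Q_\ell$. It is singular at the horizon.

The field equations are invariant under the reflection
\begin{equation}
(y,\Omega^a)\to(-y,-\Omega^a),\qquad (h,\psi)\to(-h,-\psi),
\label{reflection}
\end{equation}
which sends $u_1$ to $-u_1$. This is the symmetry of Sec.~\ref{subsec:def} in dimensionless variables.

\subsection{Admissible perturbations}
\label{subsec:admissible}

We call a perturbation {\it admissible} when it is a finite sum of harmonics with coefficients polynomial in $y$, with $h$ and $\psi$ divisible by $a$, and with $n$, $v$, and $\beta$ divisible by $a^2$. The linear solution is admissible.

An admissible perturbation is regular at the horizon. Near $y=1$ we have $f=\frac12(y-1)[1+O(y-1)]$, $e^n=1+O(y-1)$, and $\chi=O[(y-1)^2]$, so that $dA$ is analytic. Its flux through a sphere is independent of $y$, and it vanishes because the integrand is $O[(y+1)^3]$ at $y=-1$. There is therefore no NUT charge, and $A$ can be chosen to be analytic. When $t$ is replaced by the advanced time $t+2\ln(y-1)$, the pole in $g_{yy}$ cancels, and the metric is analytic across $y=1$.

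Two regular solutions that agree through order $p-1$ differ at order $p$ by a regular solution of the linearized equations. For a nonrotating black hole this is a gauge transformation, a shift of the mass, or a shift of the tidal moments. Since the response begins at third order, none of these affects the cubic Love numbers. It is enough to construct one regular solution.

Finally, consider a variation of $\int_{-1}^1\av{\Lag}dy$ among admissible perturbations. The only field that is nonzero at $y=\pm1$ is $\kappa$, and its conjugate momentum
\begin{equation}
\partial\Lag/\partial\kappa'=2ae^{2\kappa-n}\D\kappa+2ye^{2\kappa}(1-e^{-n})
\end{equation}
vanishes there. Such variations produce no boundary terms.

\section{Nonlinear tides: Second order}
\label{sec:second}

The second-order solution is known to be polynomial \cite{Iteanu}. We require an explicit form that is valid for all multipoles.

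\subsection{Quadratic sources}

With $t_2:=a(h'^2+\psi'^2-\kappa'^2)+4\psi^2/a$, the cubic Lagrangian at $\beta=0$ is
\begin{equation}
\Lag_3=4\kappa^2h'-2\kappa t_2+8\psi^2h'+n\bigl[2\kappa^2+4\kappa(y\kappa'-h')+t_2+|Dh|^2+|D\psi|^2\bigr]+O(n^2).
\end{equation}
We vary it, and simplify with $a\kappa_1'=2h_1$ and $\Op\psi_1=0$. At second order this gives
\begin{subequations}
\label{J}
\begin{align}
J_h&=-(4\kappa_1^2-4a\kappa_1h_1'+8\psi_1^2)', & J_\psi&=4\kappa_1\Delta\psi_1+8h_1\psi_1'+16h_1'\psi_1,\\
J_\kappa&=-2T, & J_n&=T+|Dh_1|^2+|D\psi_1|^2-(a\kappa_1^2)'',
\end{align}
\end{subequations}
where
\begin{equation}
T:=a(h_1'^2+\psi_1'^2)+4(h_1^2+\psi_1^2)/a .
\label{T}
\end{equation}

Every quadratic quantity is a sum over ordered pairs $(\ell_1,\ell_2)$. For each pair we define
\begin{equation}
s:=\lambda_{\ell_1}+\lambda_{\ell_2},\qquad d:=\lambda_{\ell_1}-\lambda_{\ell_2},\qquad
Z:=H_{\ell_1}H_{\ell_2},\qquad w:=H'_{\ell_1}H_{\ell_2}-H_{\ell_1}H'_{\ell_2},
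\end{equation}
and the angular functions
\begin{equation}
G_k^\pm:=\Pi_k(e_{\ell_1}e_{\ell_2}\pm b_{\ell_1}b_{\ell_2}),\qquad G_k^\times:=\Pi_k(e_{\ell_1}b_{\ell_2}).
\end{equation}
These vanish unless $\ell_1+\ell_2+k$ is even. Both $Z$ and $w$ are divisible by $a^2$. The differential equation for $H_\ell$ implies that
\begin{equation}
(aw)'=-d\,Z,\qquad 2T=\sum_{\ell_1\ell_2k}\bigl[(aZ')'+sZ\bigr]G_k^+ .
\label{wT}
\end{equation}

\subsection{Lapse and shift}

At second order Eqs.~(\ref{tf}) and (\ref{mom}) become
\begin{subequations}
\begin{align}
\bigl[D_AD_Bn_2+2D_Ah_1D_Bh_1+2D_A\psi_1D_B\psi_1\bigr]^{\rm TF}&=-(a\beta_{AB})',\\
D_A(v_2-yn_2)-aD^B\beta_{AB}&=2a(h_1'D_Ah_1+\psi_1'D_A\psi_1).
\label{mom2}
\end{align}
\end{subequations}
We project them on $Y_k^{AB}:=(D^AD^BY_k)^{\rm TF}$ and $D^AY_k$. Integration by parts on the sphere gives $\av{Y_k^{AB}Y_{kAB}}=\frac12\Lambda_k\av{Y_k^2}$ and
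\begin{equation}
\av{Y_k^{AB}D_AY_{\ell_1}D_BY_{\ell_2}}=\tfrac14(\lambda_ks-d^2)\av{Y_kY_{\ell_1}Y_{\ell_2}},\qquad
\av{Y_{\ell_1}D^AY_kD_AY_{\ell_2}}=\tfrac12(\lambda_k-d)\av{Y_kY_{\ell_1}Y_{\ell_2}}.
\end{equation}
The outcome is
\begin{equation}
n_2=-\sum_{\ell_1\ell_2k}\nu_kZ\,G_k^+,\qquad
v_2=\sum_{\ell_1\ell_2k}\Bigl(\frac12aZ'-\frac{d}{2\lambda_k}aw-\nu_kyZ\Bigr)G_k^+,\qquad
\nu_k:=\frac{s-d^2/\lambda_k}{\mu_k}.
\label{nv}
\end{equation}

For $k=0$ and $k=1$ the function $n_2$ is a choice of gauge. When $k=0$ we have $d=0$, and we retain Eq.~(\ref{nv}) with $d/\lambda_0:=0$. When $k=1$ we have $\ell_1=\ell_2\pm1$, so that $s=d^2/2$, and we retain it with $\nu_1:=0$. In all cases $\mu_k\nu_k=s-d^2/\lambda_k$, and Eq.~(\ref{wT}) shows directly that Eq.~(\ref{kappa}) is satisfied.

The shift is determined by the curl of Eq.~(\ref{mom2}), whose source is
\begin{equation}
\omega:=\{h_1',h_1\}+\{\psi_1',\psi_1\}=\frac12\sum_{\ell_1\ell_2}w\,\bigl(\{e_{\ell_1},e_{\ell_2}\}+\{b_{\ell_1},b_{\ell_2}\}\bigr).
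\label{omega}
\end{equation}
A bracket has no monopole. It has a dipole only when $\ell_1=\ell_2$, and then $w=0$. For a divergence-free $\beta^A$ of degree $k$ we have $D^B\beta_{AB}=-\frac12\mu_k\beta_A$, so that its curl is $4\Pi_k\omega/\mu_k$. It follows that $\beta$ is divisible by $a^2$, and that
\begin{equation}
\av{\beta_{AB}\beta^{AB}}=\sum_{k\geq2}\frac{8}{\Lambda_k}\av{(\Pi_k\omega)^2}.
\label{beta}
\end{equation}

\subsection{Potentials}

We introduce $p:=P'_{\ell_1}P'_{\ell_2}$, $q:=Z/a$, and $X:=P''_{\ell_1}P'_{\ell_2}-P'_{\ell_1}P''_{\ell_2}$. The equation $aP_\ell'''=4yP_\ell''-\mu_\ell P_\ell'$ implies that
\begin{subequations}
\label{ids}
\begin{align}
2q&=ap''-4yp'+(s-4)p, & (a^2X)'&=-d\,ap,\\
12yq&=a\bigl[2q'+(s-4)p'-d\,X\bigr], & 2w&=a\bigl[(s-4)X-d\,p'\bigr].
\end{align}
\end{subequations}
With Eqs.~(\ref{J}) and (\ref{nv}), the contributions of a given $(\ell_1,\ell_2,k)$ to the sources are
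\begin{subequations}
\label{raw}
\begin{align}
\Sigma^h&:\quad\Bigl(Z'-\nu_kaq'-\frac{d}{\lambda_k}w\Bigr)G_k^++\bigl[8yq-2(s-2)ap'\bigr]\Pi_k(e_{\ell_1}e_{\ell_2})-4Z'\,\Pi_k(b_{\ell_1}b_{\ell_2}),\\
\Sigma^\psi&:\quad a\bigl[4q'-2(s-2)(p'-X)\bigr]G_k^\times .
\end{align}
\end{subequations}

Next we expand
\begin{equation}
p=\sum_jp_jP_j',\qquad p_j:=\frac{2j+1}{2\lambda_j}\int_{-1}^1aP'_{\ell_1}P'_{\ell_2}P_j'\,dy .
\label{pj}
\end{equation}
Here $|\ell_1-\ell_2|<j<\ell_1+\ell_2$, and $\ell_1+\ell_2+j$ is odd. By Eq.~(\ref{ids}), each radial function in Eq.~(\ref{raw}) is a sum over $j\geq2$ of $p_jH_j$ times a number. With $g_j:=\frac12(s-2-\lambda_j)$ these numbers are
\begin{gather}
ap'\to1,\qquad aq'\to g_j,\qquad aX\to d/\mu_j,\qquad w\to d\,g_j/\mu_j,\nonumber\\
yq\to\tfrac1{12}(2s-6-\lambda_j-d^2/\mu_j),\qquad Z'\to\tfrac16(s-2\lambda_j+d^2/\mu_j).
\end{gather}
Making the substitutions, we find that $\Sigma^h=\sum_{jk}H_j\Sigma^h_{jk}$ and $\Sigma^\psi=\sum_{jk}H_j\Sigma^\psi_{jk}$, with
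\begin{subequations}
\label{Sigma}
\begin{align}
\Sigma^h_{jk}&=-\sum_{\ell_1\ell_2}p_j\biggl\{\biggl[g_j\Bigl(\nu_k+\frac{d^2}{\lambda_k\mu_j}\Bigr)+\frac12\Bigl(s+\frac{d^2}{\mu_j}\Bigr)\biggr]G_k^++\lambda_jG_k^-\biggr\},\\
\Sigma^\psi_{jk}&=-2\sum_{\ell_1\ell_2}p_j\,\frac{\Lambda_j-\Lambda_{\ell_1}+\Lambda_{\ell_2}}{\mu_j}\,G_k^\times .
\end{align}
\end{subequations}
Because $j+k$ is odd there is no resonance, and
\begin{equation}
h_2=\sum_{jk}\frac{H_j\Sigma^h_{jk}}{\lambda_j-\lambda_k},\qquad \psi_2=\sum_{jk}\frac{H_j\Sigma^\psi_{jk}}{\lambda_j-\lambda_k}.
\label{h2}
\end{equation}

It remains to integrate $\kappa_2'=(2h_2-v_2)/a$. For $k\neq1$ the constant is fixed by Eq.~(\ref{ham}). For $k=1$ we take $\kappa_2$ to be odd in $y$; the left side of Eq.~(\ref{ham}) is then both constant and odd, and it vanishes. The solution $u_2$ is now complete. It is admissible, and invariant under the reflection (\ref{reflection}).

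As a check, let $\ell_1=\ell_2=k=2$ with $\B_{ab}=0$. The second-order part of $g_{tt}$ is then
\begin{equation}
-\tfrac27(r-2M)^2(r^2+3Mr-5M^2)\,\E_{c\langle a}\E^c_{\ b\rangle}\Omega^a\Omega^b .
\end{equation}
This is the black-hole solution of Ref.~\cite{Poisson}, with its free constant set to $T_2=-10/7$.

\section{Nonlinear tides: Third order}
\label{sec:third}

At third order we require only the multipoles $k\geq2$, which are decoupled from the monopole and dipole of the same order.

\subsection{Structure of the sources}

Since $u_1$ and $u_2$ are admissible, every nonlinear term of third order in Eqs.~(\ref{mom}) and (\ref{tf}) is a polynomial divisible by $a^2$. The same is therefore true of $n_3$ and $v_3$, and the third-order shift is a polynomial.

The nonlinear terms in Eqs.~(\ref{scalar}) are polynomials as well. At $y=\pm1$ they reduce to
\begin{equation}
(e^{2\kappa}-1)\,yv'\qquad\mbox{and}\qquad(e^{2\kappa}-1)(2y\psi'+4\psi/a),
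\end{equation}
respectively. The first vanishes because $v$ is divisible by $a^2$, and the second because $\psi$ is divisible by $a$. The third-order sources $\Sigma_3^h$ and $\Sigma_3^\psi$ are thus divisible by $a$, and they are finite sums of terms $H_jY_k$. The reflection symmetry requires $j+k$ to be even, so that resonances are now possible.

\subsection{Resonances and induced moments}

The nonresonant terms are integrated with Eq.~(\ref{eigen}), and they contribute polynomials. The resonant terms are handled as in Refs.~\cite{Bucciotti,Zhang,PP2}. The operator $\partial_ya\partial_y+\lambda_\ell$ maps $P_\ell\ln(1+y)$ to $2(1-y)P_\ell'-P_\ell$, which is $-(2\ell+1)P_\ell$ plus a polynomial of lower degree. The operator is invertible on polynomials of degree less than $\ell$. There is therefore a function
\begin{equation}
U_\ell=P_\ell\ln(1+y)+\mbox{polynomial}=Q_\ell+\tfrac12P_\ell\ln(y^2-1)+\mbox{polynomial}
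\label{U}
\end{equation}
that is mapped exactly to $-(2\ell+1)P_\ell$. Differentiating twice, we obtain $\Op(aU_\ell''Y_\ell)=(2\ell+1)H_\ell Y_\ell$.

A resonant term $H_\ell\sigma_\ell$ in $\Sigma_3^h$, with $\sigma_\ell$ a harmonic of degree $\ell$, thus contributes $aU_\ell''\sigma_\ell/(2\ell+1)$ to $h_3$. This is analytic and zero at $y=1$, so the horizon remains regular. In the last form of Eq.~(\ref{U}), the part with parity opposite to $P_\ell$ must solve Legendre's equation, and it can only be $Q_\ell$. The part of $h_3$ that breaks the reflection symmetry is therefore
\begin{equation}
h^{\rm resp}=\frac{\sigma_\ell}{2\ell+1}\,aQ_\ell'' .
\end{equation}
It is the decaying linear solution, and it is the only part of the multipole $\ell$ of $h_3$ that contains $y^{-\ell-1}$. The logarithm multiplies the growing solution, and a change of its scale only shifts the tidal moments at third order.

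Let $\delta h_1=H_\ell\,\delta e_\ell$ be a variation of the tide. According to Eq.~(\ref{moments}), $-Q^L\delta\E_L/[\ell(\ell-1)]$ is $2\ell+1$ times the angular average of the product of the leading coefficients of $\delta h_1$ and $h^{\rm resp}$. The leading coefficients of $H_\ell$ and $aQ_\ell''$ multiply to $\Lambda_\ell/(2\ell+1)$, so this quantity equals $\Lambda_\ell\av{\sigma_\ell\delta e_\ell}/(2\ell+1)$. The same reasoning applies to $\psi$. With Eq.~(\ref{eigen}) we conclude that
\begin{equation}
-\sum_\ell\frac{Q^L\delta\E_L+S^L\delta\B_L}{\ell(\ell-1)}=\frac12\int_{-1}^1\av{\Sigma_3^h\,\delta h_1+\Sigma_3^\psi\,\delta\psi_1}dy .
\label{projection}
\end{equation}
The range of integration lies inside the black hole, but the integral serves only to project polynomials. Integrals over this range also appear in Refs.~\cite{Iteanu,BP}.

\subsection{Tidal Lagrangian}

We can evaluate Eq.~(\ref{projection}) without constructing the third-order sources. We define
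\begin{equation}
F:=\int_{-1}^1\av{\Lag_4[u_1]+\Lag_3[u_1;u_2]+\Lag_2[u_2]}dy,
\label{Fdef}
\end{equation}
where $\Lag_3[u_1;u_2]$ is the part of $\Lag_3[u_1+u_2]$ that is linear in $u_2$. The second-order equations state that $F$ is stationary under admissible variations of $u_2$. When the tide is varied, only the explicit dependence on $u_1$ contributes. Since $\delta u_1$ has no lapse or shift,
\begin{equation}
\delta F=\int_{-1}^1\av{J_h\,\delta h_1+J_\psi\,\delta\psi_1+J_\kappa\,\delta\kappa_1}dy,
\end{equation}
in which the $J$'s are now those of third order.

We eliminate $J_\kappa$ with Eq.~(\ref{kappa}), which is an identity between polynomials and holds for all $y$. The linear solution satisfies $\delta\kappa_1'=2\delta h_1/a$ and $(\Delta+2)\delta\kappa_1=2\delta h_1'-2y\,\delta\kappa_1'$. Integrating by parts, we get
\begin{equation}
\int_{-1}^1\av{J_\kappa\delta\kappa_1}dy=\int_{-1}^1\av{2v_3\,\delta\kappa_1'-2n_3\,\delta h_1'}dy=\int_{-1}^1\av{(4v_3/a+2n_3')\,\delta h_1}dy .
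\end{equation}
Hence $\delta F=2\int_{-1}^1\av{\Sigma_3^h\delta h_1+\Sigma_3^\psi\delta\psi_1}dy$. Comparison with Eq.~(\ref{projection}) establishes Eq.~(\ref{gradient}), with $L_{\rm tide}=F/4$.

\subsection{Summary: Complete formula}

Stationarity under a rescaling of $u_2$ allows us to replace $\Lag_3[u_1;u_2]$ by $-2\Lag_2[u_2]$ in Eq.~(\ref{Fdef}). The integrand becomes $\Lag_4[u_1]-\Lag_2[u_2]$. From Eq.~(\ref{lag}) with $n=\beta=0$,
\begin{equation}
\Lag_4=\tfrac83\kappa^3h'-2\kappa^2t_2+16\kappa\psi^2h'+4\psi^2(|Dh|^2-ah'^2)-\tfrac{16}{3}\psi^4/a .
\end{equation}
On the linear solution the first term integrates by parts to $-16\kappa_1^2h_1^2/a$, and it combines with the second to give $-2\kappa_1^2T$. We evaluate $\Lag_2[u_2]$ from Eq.~(\ref{L2}), with the help of Eqs.~(\ref{ham}), (\ref{eigen}), (\ref{beta}), and (\ref{h2}). Restoring the mass, we arrive at $L_{\rm tide}=\frac14MF$, with
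\begin{align}
F&=\int_{-1}^1\av{-2\kappa_1^2T+16\kappa_1\psi_1^2h_1'+4\psi_1^2\bigl(|Dh_1|^2-ah_1'^2\bigr)-\frac{16\psi_1^4}{3a}}dy
\nonumber\\&\quad
+\int_{-1}^1\av{n_2J_n-n_2^2-\frac{v_2^2}{a}+4a\sum_{k\geq2}\frac{(\Pi_k\omega)^2}{\Lambda_k}}dy
\nonumber\\&\quad
+\sum_{\substack{j\geq2,\ k\geq0\\ j+k\ {\rm odd}}}\frac{2\Lambda_j}{2j+1}\,\frac{\av{(\Sigma^h_{jk})^2+(\Sigma^\psi_{jk})^2}}{\lambda_j-\lambda_k}.
\label{main}
\end{align}
The linear fields are given by Eqs.~(\ref{linear}) and (\ref{eb}), $J_n$ and $T$ by Eqs.~(\ref{J}) and (\ref{T}), $n_2$ and $v_2$ by Eq.~(\ref{nv}), $\omega$ by Eq.~(\ref{omega}), and $\Sigma_{jk}$ by Eq.~(\ref{Sigma}). All integrands are polynomials, and all sums are finite.

\section{Self-dual tides to all orders}
\label{sec:toda}

The perturbation equations and the results of Secs.~\ref{sec:second} and \ref{sec:third} are polynomial in the tidal moments, and they remain valid when these are complex. We now set $\bar\W_L=0$, that is, $b_\ell=-ie_\ell$.

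\subsection{Reduction to the Toda equation}

Vacuum metrics whose Weyl tensor is of type D on one side are governed by the continuous Toda equation \cite{Tod}. We verify the version of this reduction that we need. We define $\xi$ and $\bar\xi$ by $f+i\chi=(\xi-1)/(\xi+1)$ and $f-i\chi=(\bar\xi-1)/(\bar\xi+1)$. The field equations become
\begin{equation}
R_{ab}=\frac{2\partial_{(a}\xi\,\partial_{b)}\bar\xi}{(1-\xi\bar\xi)^2},\qquad
\nabla^2\bar\xi+\frac{2\xi(\nabla\bar\xi)^2}{1-\xi\bar\xi}=0,
\label{ernst}
\end{equation}
together with the second equation with $\xi$ and $\bar\xi$ exchanged. We take
\begin{equation}
\gamma=dy^2+e^{2\rho}\,\Omega_{AB}\,d\theta^Ad\theta^B,\qquad \bar\xi=y,\qquad \frac{\xi}{1-y\xi}=-\rho',
\label{ansatz}
\end{equation}
where $e^{2\rho}=-ae^{2\kappa}$. The Ricci tensor is
\begin{equation}
R_{yy}=-2(\rho''+\rho'^2),\qquad R_{yA}=-D_A\rho',\qquad R_{AB}=\bigl[1-\Delta\rho-\tfrac12(e^{2\rho})''\bigr]\Omega_{AB}.
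\end{equation}
Differentiating the last member of Eq.~(\ref{ansatz}) gives $\xi'/(1-y\xi)^2=-\rho''-\rho'^2$ and $D_A\xi/(1-y\xi)^2=-D_A\rho'$. The $yy$ and $yA$ equations are therefore satisfied. So is the equation for $\bar\xi$, because $\nabla^2y=2\rho'$. The $AB$ equation is $R_{AB}=0$, and with $K:=2\kappa$ it reads
\begin{equation}
(ae^K)''=\Delta K-2 .
\label{toda}
\end{equation}
The equation for $\xi$ then follows from the Bianchi identity, since $d\bar\xi\neq0$.

In the variables of Sec.~\ref{sec:setup} the solution is
\begin{equation}
\tanh2h=a\kappa',\qquad \sinh2\psi=-ia\kappa',\qquad n=\beta=0 .
\label{sd}
\end{equation}
With $K_1=4\sum P_\ell'e_\ell$, its linear part is the general self-dual tide. If every order of $K$ is a polynomial in $y$, then every order of Eq.~(\ref{sd}) is admissible. We now prove that this is the case.

\subsection{Absence of resonances}

We replace the second derivative in Eq.~(\ref{toda}) by a second difference with step $\eta$:
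\begin{equation}
\delta_\eta^2(ae^K)=\Delta K-2,\qquad \delta_\eta^2g:=\frac{g(y+\eta)-2g(y)+g(y-\eta)}{\eta^2}.
\label{discrete}
\end{equation}
On polynomials in $y$ the operator $\delta^2_\eta$ depends polynomially on $\eta$, and it reduces to $\partial_y^2$ at $\eta=0$. Let ${\cal T}g:=-\delta_\eta^2(ag)$. Since $\delta_\eta^2a=-2$, the equation at order $p$ is
\begin{equation}
({\cal T}+\Delta)K_p=-{\cal T}\bigl[e^K-1-K\bigr]_p ,
\label{orderp}
\end{equation}
and its right side involves only $K_1,\ldots,K_{p-1}$.

We have ${\cal T}y^{j-1}=\lambda_jy^{j-1}$ plus terms of lower degree. The eigenvalues $\lambda_j$ are distinct and independent of $\eta$. For each $j\geq1$ there is therefore a monic eigenpolynomial $R_j$ of degree $j-1$, whose coefficients are polynomials in $\eta$. At $\eta=0$ it is proportional to $P_j'$. We extend $K_1$ to $\eta\neq0$ by replacing each $P_\ell'$ with the corresponding multiple of $R_\ell$.

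Suppose that $K_1,\ldots,K_{p-1}$ have been found as finite sums of harmonics with coefficients polynomial in $y$ and $\eta$. We expand the right side of Eq.~(\ref{orderp}) in the products $R_jY_k$, on which ${\cal T}+\Delta$ has the eigenvalue $\lambda_j-\lambda_k$. A solution $K_p$ of the same kind exists if the coefficients with $j=k$ vanish. These coefficients are polynomials in $\eta$ and in the amplitudes of $K_1$. It suffices to show that they vanish for real amplitudes and $\eta=2/N$, for all sufficiently large integers $N$.

We restrict Eq.~(\ref{discrete}) to the points $y_i=-1+2i/N$, and write $K^{(i)}:=K(y_i)$. Because $a(y_i)/\eta^2=i(N-i)$ vanishes at $i=0$ and $i=N$, we obtain a closed system for $N-1$ functions on the sphere,
\begin{equation}
\Delta K^{(i)}=2+V_{i+1}-2V_i+V_{i-1},\qquad V_i:=i(N-i)\,e^{K^{(i)}},\qquad V_0=V_N=0 .
\label{chain}
\end{equation}
The polynomials $R_1,\ldots,R_{N-1}$ restrict to a basis of the functions on these $N-1$ points. The linearization of Eq.~(\ref{chain}) about zero is thus diagonal, and its kernel has dimension $\sum_{k=1}^{N-1}(2k+1)=N^2-1$.

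Equation (\ref{chain}) is the $SU(N)$ Toda system, which has a classical family of exact solutions \cite{Plucker}. Let $\zeta$ be a stereographic coordinate, so that $\Delta=(1+|\zeta|^2)^2\partial_\zeta\partial_{\bar\zeta}$. Let $c(\zeta):=(1,\zeta,\ldots,\zeta^{N-1})$, and let $\Gamma$ be a positive Hermitian form on $\mathbb C^N$. We denote by $\tau_i$ the Gram determinant of $c,\partial_\zeta c,\ldots,\partial_\zeta^{i-1}c$ with respect to $\Gamma$. Then $\tau_0=1$, $\tau_N$ is constant, and Jacobi's determinant identity gives
\begin{equation}
V_i:=\Delta\ln\tau_i=(1+|\zeta|^2)^2\,\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2},\qquad 0<i<N .
\label{plucker}
\end{equation}
These functions are smooth and positive on the whole sphere, because $\zeta\to1/\zeta$ reverses the components of $c$ up to a common factor. Taking the logarithm of Eq.~(\ref{plucker}) and applying $\Delta$ produces Eq.~(\ref{chain}).

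When $\Gamma$ is diagonal with binomial coefficients as entries, $\tau_1=(1+|\zeta|^2)^{N-1}$. Equation (\ref{plucker}) then gives $\tau_i\propto(1+|\zeta|^2)^{i(N-i)}$, so that $K=0$. If a variation about this form leaves $V_1$ unchanged, then $\delta\tau_1/\tau_1$ is a harmonic function on the sphere. It is constant, and $\delta\Gamma$ is proportional to $\Gamma$. The tangent space to the family therefore has dimension $N^2-1$, and it fills the kernel.

It follows that the restriction of $\epsilon K_1+\cdots+\epsilon^{p-1}K_{p-1}$ agrees through order $p-1$ with the exact solution associated with some curve $\Gamma(\epsilon)$. Indeed, at the first order at which the two differ, the difference lies in the kernel, and it is removed by adjusting that Taylor coefficient of $\Gamma(\epsilon)$. The coefficient of $\epsilon^p$ in the exact solution then solves the restriction of Eq.~(\ref{orderp}). Its right side has no component in the kernel. Once $N$ exceeds all the indices $j$ that occur, this says that the resonant coefficients vanish at $\eta=2/N$.

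The resonant coefficients are polynomials in $\eta$ with infinitely many zeros, and they vanish identically. This completes the induction. Setting $\eta=0$, we have a solution of Eq.~(\ref{toda}) that is polynomial at every order. The metric of Eq.~(\ref{sd}) is regular at the horizon, and its potentials contain no negative powers of $\bar r$. A self-dual tide induces no multipole moments at any order.

\subsection{Duality}

At third order we have shown that $Q_L$ and $S_L$ both vanish when $\bar\W=0$. By Eq.~(\ref{gradient}), all first derivatives of $L_{\rm tide}$ vanish there. This excludes the terms of type $\W^4$ and $\W^3\bar\W$. Since $L_{\rm tide}$ is real for real tides, their conjugates are excluded also. Only the terms $\W^2\bar\W^2$ remain, and these are invariant under $\W\to e^{i\alpha}\W$. This proves Eq.~(\ref{duality}).

The invariance is not manifest in Eq.~(\ref{main}), where $h$ and $\psi$ enter very differently. It is confirmed on an example in Appendix~\ref{app:oct}.

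\section{Quadrupole tides}
\label{sec:quad}

We let $Y:=-\frac12\E_{ab}\Omega^a\Omega^b$ and $\tilde Y:=-\frac12\B_{ab}\Omega^a\Omega^b$, so that $h_1=aY$, $\kappa_1=2yY$, and $\psi_1=a\tilde Y$. There is a single pair, with $s=12$ and $d=0$. The radial index is $j=3$, the angular index takes the values $k=0,2,4$, and $\nu_k=-6,3,\frac23$. We have $\omega=0$ and
\begin{subequations}
\begin{align}
\Pi_kn_2&=-\nu_ka^2\,\Pi_k(Y^2+\tilde Y^2),\qquad \Pi_kv_2=-(2+\nu_k)ya^2\,\Pi_k(Y^2+\tilde Y^2),\\
\Pi_kJ_n&=\bigl[4a(1+y^2)+(6-\tfrac12\lambda_k)a^2\bigr]\Pi_k(Y^2+\tilde Y^2)+(48y^2-8)\,\Pi_k(Y^2),\\
\Pi_k\Sigma^h&=-2ay\bigl[(18-\nu_k)\Pi_k(Y^2)-(6+\nu_k)\Pi_k(\tilde Y^2)\bigr],\qquad \Sigma^\psi=-48\,ay\,Y\tilde Y .
\end{align}
\end{subequations}

The only quartic invariant of a single quadrupole is $(\tr\E^2)^2$, so the terms $\E^4$ and $\B^4$ can be evaluated on $P_2(\cos\theta)$. In units of $\frac{128}{315}\av{P_2^4}$, the three lines of Eq.~(\ref{main}) contribute $-30+5+25$ to the first and $-12+11+1$ to the second. Both vanish.

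For the mixed terms the radial integrals give
\begin{equation}
F=\frac{128}{315}\sum_{k=0,2,4}\Bigl[\alpha_k\av{\Pi_k(Y^2)\,\Pi_k(\tilde Y^2)}+\tilde\alpha_k\av{[\Pi_k(Y\tilde Y)]^2}\Bigr],
\label{Fquad}
\end{equation}
where
\begin{equation}
\alpha_k=-(10+4\lambda_k)-\Bigl[\nu_k(41-2\lambda_k)+4\nu_k^2+\tfrac12(2+\nu_k)^2\Bigr]-\frac{3(18-\nu_k)(6+\nu_k)}{12-\lambda_k},
\qquad \tilde\alpha_k=\frac{864}{12-\lambda_k}.
\end{equation}
The three groups in $\alpha_k$ come from the three lines of Eq.~(\ref{main}). The values are $\alpha_k=(84,-237,-\frac{158}{3})$ and $\tilde\alpha_k=(72,144,-108)$.

We now take $Y=P_2(\cos\theta)$, and let $\tilde Y$ be a real harmonic with azimuthal number $m$. In units of $\av{\tilde Y^2}/245$, the angular averages for $k=0,2,4$ and the sum in Eq.~(\ref{Fquad}) are
\begin{equation}
\begin{array}{c|c|c|c}
m&\av{\Pi_k(Y^2)\Pi_k(\tilde Y^2)}&\av{[\Pi_k(Y\tilde Y)]^2}&\mbox{sum}\\ \hline
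0&(49,\,20,\,36)&(49,\,20,\,36)&0\\
1&(49,\,10,\,-24)&(0,\,5,\,30)&490\\
2&(49,\,-20,\,6)&(0,\,20,\,15)&9800
\end{array}
\end{equation}
so that
\begin{equation}
F=\frac{256}{315}\,(0,\ 1,\ 20)\av{\tilde Y^2}\qquad\mbox{for}\quad m=0,1,2 .
\label{Fm}
\end{equation}

The symmetric square of a quadrupole has three irreducible components, and there are three invariants of type $\E^2\B^2$. We choose them to be
\begin{equation}
I_0:=(\tr\E\B)^2,\qquad I_1:=\tr\E^2\tr\B^2-I_0,\qquad I_2:=\tr(\E^2\B^2)-\tr(\E\B\E\B).
\end{equation}
In units of $\tr\B^2=30\av{\tilde Y^2}$, the triple $(I_0,I_1,I_2)$ equals $(6,0,0)$, $(0,6,\frac92)$, and $(0,6,0)$ for $m=0,1,2$. These are linearly independent, so Eq.~(\ref{Fm}) determines $F$ for all $\E_{ab}$ and $\B_{ab}$. We find that $F/4=\frac{64}{42525}(15I_1-19I_2)$, which is Eq.~(\ref{quad}).

\appendix

\section{Gravitomagnetic perturbation of a Weyl black hole}
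\label{app:weyl}

Equation (\ref{Fm}) can be checked without Sec.~\ref{sec:second}, by linearizing in $\psi$ about the exact metric of a black hole in an axisymmetric quadrupole field \cite{GH}. With $x:=\cos\theta$ and $z:=\sin^2\theta$, this metric is described by
\begin{equation}
h=\epsilon\bigl(x^2y^2+\tfrac12az\bigr),\qquad
\gamma=e^{2\Upsilon}(dy^2-a\,d\theta^2)-az\,d\varphi^2,\qquad
\Upsilon=-2\epsilon yz+\epsilon^2\bigl(\tfrac14a^2z^2+2azx^2y^2\bigr).
\end{equation}
For azimuthal number $m$, the equation $\nabla^2\psi=4(\nabla\phi)^2\psi$ becomes $\Op\psi=(\epsilon W_1+\epsilon^2W_2+\cdots)\psi$, with
\begin{equation}
W_1=4y(6x^2-2-m^2),\qquad
W_2=m^2\bigl(\tfrac12a^2z+4ax^2y^2+8y^2z\bigr)+4(y^2-x^2)(4x^2y^2-az).
\end{equation}

We start from $\psi=a\tilde Y$. The source at order $\epsilon$ has $j=3$, and the resonant part of the source at order $\epsilon^2$ is $\varsigma_m\,a\tilde Y$, where
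\begin{equation}
\varsigma_m=\overline{W_2}+16\,\overline{y^2}\sum_{k=0,2,4}\frac{\av{[\Pi_k((6x^2-2-m^2)\tilde Y)]^2}}{(12-\lambda_k)\av{\tilde Y^2}} .
\end{equation}
An overbar denotes an average with weight $a^2\tilde Y^2$. We have $(\overline{y^2},\overline{y^4})=(\frac17,\frac1{21})$, and $(\overline{x^2},\overline{x^4})=(\frac{11}{21},\frac37)$, $(\frac37,\frac5{21})$, $(\frac17,\frac1{21})$ for $m=0,1,2$. The two terms are
\begin{equation}
\varsigma_m=\tfrac1{147}(-64,\,184,\,800)+\tfrac1{147}(64,\,-72,\,1440)=\tfrac{16}{21}(0,\,1,\,20).
\end{equation}
By Eq.~(\ref{projection}), $F=\epsilon^2\varsigma_m\av{\tilde Y^2}\int_{-1}^1a^2dy$. The integral is $16/15$, and we recover Eq.~(\ref{Fm}).

\section{Quadrupole-octupole couplings}
\label{app:oct}

We apply Eq.~(\ref{main}) to a quadrupole $aY$ and an octupole $ay\tilde Y$, each of which is placed either in $h_1$ (E) or in $\psi_1$ (B). With $N_k:=\av{(\Pi_k\{Y,\tilde Y\})^2}$, the terms quadratic in each tide are
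\begin{equation}
F=\frac{256}{3465}\biggl[\sum_{k=0,2,4}\alpha_k\av{\Pi_k(Y^2)\Pi_k(\tilde Y^2)}+\sum_{k=1,3,5}\tilde\alpha_k\av{[\Pi_k(Y\tilde Y)]^2}+\iota\Bigl(\frac53N_2+\frac19N_4\Bigr)\biggr].
\label{Foct}
\end{equation}
The first line of Eq.~(\ref{main}) is included in $\alpha_k$. The radial integrals give the following values, in which all decimals are exact:
\begin{equation}
\begin{array}{cc|ccc|ccc|c}
Y&\tilde Y&\alpha_0&\alpha_2&\alpha_4&\tilde\alpha_1&\tilde\alpha_3&\tilde\alpha_5&\iota\\ \hline
{\rm E}&{\rm E}&80&-283.42&-266.2&424.64&137.74&-310.64&1\\
{\rm B}&{\rm B}&80&-275.5&-55&136&-36.5&-57.2&1\\
{\rm E}&{\rm B}&98&-302.5&-187&2662/9&170.5&-255.2&0\\
{\rm B}&{\rm E}&98&-297.22&-46.2&23254/225&54.34&-86.24&0
\end{array}
\end{equation}

There are again three invariants, and they are determined by taking $Y=P_2(\cos\theta)$ and a $\tilde Y$ of unit norm and azimuthal number $m$. The averages in the first sum of Eq.~(\ref{Foct}) are $\frac15$, $\frac{2}{105}(4-m^2)$, and $\frac{6}{385}c_m$, where $c_m=6,1,-7,3$ for $m=0,1,2,3$. Those in the second sum are $\frac{3}{700}(4-m^2)(9-m^2)$, $\frac1{225}(4-m^2)^2$, and $\frac1{2772}(16-m^2)(25-m^2)$. We also have $N_2=\frac9{35}m^2(9-m^2)$ and $N_4=\frac17m^2(16-m^2)$.

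The square bracket in Eq.~(\ref{Foct}) evaluates to $0,\frac{49}{6},\frac{392}{15},\frac{343}{10}$ for each of the first two rows, and to $0,\frac72,\frac{84}{5},\frac{483}{10}$ for each of the last two. The rows agree in pairs, as Eq.~(\ref{duality}) requires. In invariant form, with $M=1$,
\begin{equation}
L_{\rm tide}[{\rm EE}]=L_{\rm tide}[{\rm BB}]=\frac{1568}{22275}N_4,\qquad
L_{\rm tide}[{\rm EB}]=L_{\rm tide}[{\rm BE}]=\frac{32}{22275}\bigl(69N_4-50N_2\bigr).
\end{equation}
The use of $N_2$ and $N_4$ follows Zhang \cite{Zhang}. His gravitoelectric result for a neutral black hole is $\frac72(c_2N_2+c_4N_4)$, with coefficients $c_2=0$ and $c_4=448/22275$ in his notation. It agrees with ours in sign and magnitude.

\end{document}
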